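\documentclass[prl,aps,twocolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exclusivity principle, quantum voids and unphysicality of Garg-Mermin correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which tables of probabilities can arise from an experiment? Aravinda, Mukherjee and Banik argued that the exclusivity principle forbids the Garg-Mermin correlation $\mathcal{GM}(c)$ when all six pairs of local observables have joint distributions. We construct exclusivity inequalities for an arbitrary number of copies and prove that a single compatible pair is enough, for every $c>0$. The number of copies required is of order $1/c$, and this order is optimal. We also show that the earlier single-copy argument has a gap that cannot be closed with the events it uses. Our method extends to the whole two-input two-output Bell scenario, where no compatibility is assumed. There the principle reproduces every quantum void, that is, every face of the no-signaling polytope whose nonlocal points are all post-quantum. Near the largest voids it yields the quantum bound on the Bell violation to leading order, with the exact constant. Finally, if all local pairs are compatible and one party has three binary observables, the principle is equivalent to Bell locality.
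\end{abstract}

\maketitle

\emph{Introduction} -- A table of probabilities may be flawless as mathematics and still describe no possible experiment. When some observables cannot be measured together, the probability axioms constrain each experiment separately and say little about how different experiments fit with one another. Specker \cite{Specker} identified one missing requirement. In its modern form, the exclusivity (E) principle \cite{Cabello} or local orthogonality \cite{Fritz}, it bounds by one the total probability of any set of pairwise exclusive events.

On one copy of a bipartite box the principle adds nothing to no-signaling (NS). On two copies it excludes the Popescu-Rohrlich (PR) box and the isotropic boxes with Clauser-Horne-Shimony-Holt (CHSH) value above about $2.883$ \cite{Fritz}. Its strength on many copies is a Shannon capacity problem \cite{Sainz,Acin}, and recent studies concentrate on extremal boxes \cite{Choudhary,Extremal}. A more demanding test is offered by the \emph{quantum voids} of Rai \emph{et al.} \cite{Rai}, which contain post-quantum boxes arbitrarily close to local ones. Nonlocality distillation reaches parts of these faces \cite{Brito}, but Ref.~\cite{Rai} concluded that the largest of them are beyond the reach of the E-principle. (For recent progress in the same scenario with information causality, see Ref.~\cite{Miklin}.)

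The correlations $\mathcal{GM}(c)$ of Garg and Mermin (GM) \cite{GM} pose a similar test. They satisfy all Clauser-Horne (CH) inequalities, are nonlocal for $c>0$, and tend to a local box as $c\to0$. They cannot be produced by spin measurements on two qubits \cite{HH}. Aravinda, Mukherjee and Banik \cite{AMB} argued that they violate the E-principle on a single copy, given joint distributions for all three pairs of observables on each side.

In this article we give an explicit family of $k$-copy inequalities and use it for both problems. We first show that the E-principle does reproduce all the quantum voids, and that it is asymptotically exact near the largest ones. We then turn to the GM correlation. We explain why the argument of Ref.~\cite{AMB} is incomplete, and prove unphysicality for all $c>0$ from one compatible pair, with the optimal order in the number of copies. Last, we determine exactly what the principle allows when all pairs are compatible.

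\emph{The set up} -- A box assigns a distribution to each \emph{context}, a set of observables that can be measured together. Marginals do not depend on the context. An event $(o_1\ldots o_n|x_1\ldots x_n)$ specifies outcomes for observables of one context. Two events are exclusive, written $e\perp f$, if they give different outcomes to a common observable. We also use unions of outcomes of a single measurement, and call two unions exclusive if all their members are. This adds no constraint, since a union can be split into its members.

For $k$ independent copies, the event $e_1\otimes\cdots\otimes e_k$ has probability $\prod_tP(e_t)$. Two such events are exclusive if they are exclusive on at least one copy. We write $\mathcal E^k$ for the set of boxes whose $k$ copies obey the E-principle, and $\mathcal E^\infty=\bigcap_k\mathcal E^k$. Quantum boxes, with compatible observables represented by commuting projective measurements, lie in $\mathcal E^\infty$ \cite{Fritz,Acin}.

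When two observables of one party are called \emph{compatible}, we mean that this party can measure them together, whatever the distant party measures \cite{Temistocles}.

\emph{Many-copy inequalities} -- Consider five events that form a pentagon,
\begin{equation}\label{pent}
u\perp e_0\perp f_0\perp f_1\perp e_1\perp u ,
\end{equation}
and put $p=\min_aP(e_a)$, $q=P(u)$ and $r=P(f_0)+P(f_1)$. For a \emph{pattern} $S\subseteq\{1,\ldots,k\}$ we define two kinds of $k$-copy events.

(i) The \emph{ordinary} event has $u$ on the copies in $S$ and $e_0$ on the others.

(ii) For $t\in S$ and $a\in\{0,1\}$, the \emph{special} event has $f_a$ on copy $t$ and $u$ on the rest of $S$. On a copy $s\notin S$ it has $e_a$ if $s>t$, and $e_{1-a}$ if $s<t$.

Fix a family $\mathcal T$ of discarded patterns. For each $S\notin\mathcal T$ select either its ordinary event, or its two special events for one $t$ such that $S\setminus\{t\}\in\mathcal T$. We claim that the selected events are pairwise exclusive.

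Two events with the same pattern are separated by $f_0\perp f_1$. Take events with patterns $S\ne S'$. If the first has $u$ on a copy in $S\setminus S'$, or the second has $u$ on a copy in $S'\setminus S$, then $u\perp e_0,e_1$ separates them. Otherwise each of these two differences is empty or consists of the special copy. If one were empty, say $S'\setminus S$, then $S'=S\setminus\{t\}$ would be discarded. So both events are special, with labels $(t,a)$ and $(t',a')$, where $t\notin S'$, $t'\notin S$ and, say, $t<t'$. On the copies $t,t'$ they read
\begin{equation}
f_a\otimes e_a\quad\text{and}\quad e_{1-a'}\otimes f_{a'} .
\end{equation}
Copy $t'$ separates them if $a=a'$, and copy $t$ does if $a\neq a'$. This proves the claim.

First take $\mathcal T=\{\emptyset\}$, with special events for the one-element patterns. The E-principle gives
\begin{equation}\label{ineqA}
(p+q)^k-p^k+k\,p^{k-1}(r-q)\le1 .
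\end{equation}

Next take $\mathcal T_j=\{S:\sum_{s\in S}s\equiv j \bmod (k+1)\}$ for $j=0,\ldots,k$, and use special events whenever they are allowed. A given $S$ is discarded for one value of $j$. For each $t\in S$ it is special at $t$ for one further value, and it is ordinary for the remaining $k-|S|$ values. The sum of the $k+1$ inequalities therefore implies
\begin{equation*}
\sum_Sp^{k-|S|}\left[(k-|S|)\,q^{|S|}+|S|\,q^{|S|-1}r\right]\le k+1 .
\end{equation*}
The left side equals $k(p+q)^{k-1}(p+r)$. Hence every box in $\mathcal E^k$ satisfies
\begin{equation}\label{ineqB}
(p+q)^{k-1}(p+r)\le1+\frac1k .
\end{equation}
Suppose that $p+q\ge1-d$ with $0<d<1$. Put $\lambda=-\ln(1-d)$ and choose $k=\lceil\lambda^{-1/2}\rceil$. Then $\ln(p+r)\le(k-1)\lambda+1/k\le2\sqrt\lambda$, so on $\mathcal E^\infty$
\begin{equation}\label{ineqC}
\ln(p+r)\le2\sqrt{-\ln(1-d)} .
\end{equation}

The ingredients of this construction have a history. The rule in (ii) is the classical two-player hat-guessing strategy \cite{Butler}, and hat guessing also joins the blocks in a recent Ramsey construction \cite{OpenAI}. The families $\mathcal T_j$ are Varshamov-Tenengolts codes \cite{VT}. The closest graph-theoretic results are the large cliques in powers of odd cycles and Mycielski graphs \cite{BH,CS}, which concern unweighted graphs.

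\emph{Two-input two-output scenario} -- Let Alice measure $A$ or $A'$ and Bob measure $B$ or $B'$, with outcomes in $\{0,1\}$. Let $X_0,X_1,X_2,X_3$ denote outcome $1$ of $A,B,A',B'$ respectively, and let $X_{j+4}=\bar X_j$ denote the opposite outcome, with indices modulo $8$. Define
\begin{equation}
\ell_j=P(X_j,\bar X_{j+1}),\qquad \sigma=\tfrac12\Big(1-\sum_{j=0}^7\ell_j\Big).
\end{equation}
The inequality $\sigma\le0$ is a CH inequality, and the CHSH value is $2+4\sigma$. Every nonlocal box has $\sigma>0$ after relabeling \cite{Fine}. The shift $j\to j+1$ is itself a relabeling. Summing $P(X_j)-P(X_{j+1})=\ell_j-\ell_{j+4}$ over four consecutive indices gives
\begin{equation}\label{marg}
P(X_j)=\sigma+\ell_j+\ell_{j+1}+\ell_{j+2}+\ell_{j+3}.
\end{equation}
The other eight probabilities $P(X_j,X_{j+1})$ are thus at least $\sigma$, so only the $\ell_j$ can vanish when $\sigma>0$.

We use the following classification \cite{Rai,Chen}. For $Z\subseteq\mathbb Z_8$, a quantum box with $\sigma>0$ and $\ell_j=0$ for all $j\in Z$ exists if and only if $Z$ contains neither (a) a pair $\{j,j+3\}$, nor (b) all four indices of one parity. Case (a) gives the six-dimensional voids, and case (b) gives two further voids of dimension four.

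For case (a) we may take $j=0$. The events
\begin{gather}
u=(0|A),\quad e_0=(11|AB),\quad e_1=(10|AB'),\nonumber\\
f_0=(00|A'B),\quad f_1=(11|A'B')\label{chpent}
\end{gather}
satisfy (\ref{pent}). With $d=\max(\ell_0,\ell_3)$ we have $p=P(X_0)-d$ and $r=1-\ell_1-\ell_2$. Hence $p+q=1-d$, and $p+r\ge1+\sigma$ by (\ref{marg}). Inequality (\ref{ineqB}) becomes
\begin{equation}\label{ch}
(1-d)^{k-1}(1+\sigma)\le1+\frac1k .
\end{equation}
In the void $d=0$, so (\ref{ch}) is violated whenever $k>1/\sigma$.

In case (b) we may assume that $A=B$ and $A'=B'$ with certainty. For any box with this property write
\begin{align*}
\alpha_a&=(aa|AB), & [ab]&=(ab|BA'),\\
\beta_b&=(bb|A'B'), & [ab]'&=(ab|AB').
\end{align*}
Both $[ab]$ and $[ab]'$ are exclusive with $\alpha_{1-a}$ and with $\beta_{1-b}$. The two bracket distributions have the same marginals, and (\ref{marg}) gives $P([ab]')=P([ab])-(-1)^{a+b}\sigma$.

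Take two such boxes. Let their bracket probabilities be $x_{ab},x'_{ab}$ and $y_{ab},y'_{ab}$, and let their CH values be $\tilde\sigma$ and $\sigma$. Consider the events
\begin{align}
g_1&=[00]\otimes[00], & g_2&=\alpha_0\otimes\beta_1,\nonumber\\
g_3&=\alpha_1\otimes\alpha_0, & g_4&=\beta_1\otimes[10]',\nonumber\\
g_5&=\beta_0\otimes[10], & g_6&=[10]'\otimes[11],
\end{align}
which extend the five-event set for two PR boxes \cite{Fritz}. The first box separates the pairs $13$, $14$, $23$, $26$, $45$ and $46$, and the second box separates the other nine. If the primes are erased, the six events cover each of the sixteen combinations of labels once, except for $(01,00)$ and $(11,11)$. Therefore
\begin{align*}
\sum_iP(g_i)&=1-x_{01}y_{00}-x_{11}y_{11}\\
&\qquad+(x_{01}+x_{11})\sigma+\tilde\sigma y_{11}\\
&=1+x_{11}\sigma-x_{01}y'_{00}-x'_{11}y_{11},
\end{align*}
and the E-principle requires
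\begin{equation}\label{six}
x_{11}\,\sigma\le x_{01}+x'_{11}.
\end{equation}

Let the second box be the given one, with $\sigma>0$, and put $m=y_{01}+y_{11}\ge\sigma$. We build the first box from $n$ more copies, each party using the same input on all of them. On a primed input the party outputs $1$ if all $n$ outcomes are $1$. On an unprimed input it outputs $1$ if the fraction of ones exceeds the midpoint of $y_{11}/m$ and $y'_{11}/m$. The perfect correlations are preserved, and exclusive events of the new box are exclusive unions of $n$-copy events.

Given that one party's primed outcomes are all $1$, the other party's unprimed outcomes are independent. Their mean is $y_{11}/m$ in the context $BA'$ and $y'_{11}/m$ in the context $AB'$. These means differ by at least $\sigma$. With $\eta=e^{-n\sigma^2/2}$, Hoeffding's inequality \cite{Hoeffding} gives
\begin{equation*}
x_{01},\,x'_{11}\le\eta\,m^n,\qquad x_{11}\ge(1-\eta)\,m^n .
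\end{equation*}
Since $\sigma\le1/2$, this contradicts (\ref{six}) once $\eta\le\sigma/3$.

A nonlocal box in $\mathcal E^\infty$ thus has zeros of neither type (a) nor type (b). By the classification, some nonlocal quantum box vanishes wherever it does. We conclude:

(I) \emph{In the two-input two-output scenario, a face of the NS polytope contains a nonlocal box of $\mathcal E^\infty$ if and only if it contains a nonlocal quantum box.}

Ref.~\cite{Rai} reports that the almost quantum set, a subset of $\mathcal E^\infty$, fails to reproduce the six-dimensional voids. As this conflicts with (I), we check the point independently. An almost quantum box has a unit vector $\psi$ and event vectors $v_e$ with $\langle\psi,v_e\rangle=\|v_e\|^2=P(e)$. These are additive over outcomes and orthogonal for exclusive events \cite{AQ,Acin}. If $\ell_0=\ell_3=0$, the vectors of $e_0$ and $e_1$ in (\ref{chpent}) both equal that of $(1|A)$. The vectors of $(1|A)$, $f_0$ and $f_1$ are then mutually orthogonal, and Bessel's inequality gives $1+\sigma\le1$. So the almost quantum set does reproduce these voids.

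Our bound is also sharp in the neighborhood of such a void. Let $\sigma_E(d)$ and $\sigma_Q(d)$ be the suprema of $\sigma$ subject to $\ell_0,\ell_3\le d$, over $\mathcal E^\infty$ and over quantum boxes respectively. By (\ref{ineqC}), $\sigma_E(d)\le2\sqrt d+O(d)$. For a lower bound take the state $\sqrt w\,|00\rangle+\sqrt{1-w}\,|11\rangle$. Let outcome $1$ of $A,A',B,B'$ project onto $(1,0)$, $(1,1)/\sqrt2$, $(\cos\theta,\sin\theta)$, $(\sin\theta,\cos\theta)$ respectively. Then $\ell_0=\ell_3=w\sin^2\theta$ and $\ell_1=\ell_2=(\sqrt w\cos\theta-\sqrt{1-w}\sin\theta)^2/2$, so (\ref{marg}) yields
\begin{equation*}
\sigma=\sqrt{w(1-w)}\,\sin2\theta-\sin^2\theta .
\end{equation*}
The choice $w=d^{1/4}$, $\sin^2\theta=d^{3/4}$ gives the following.

(II) \emph{As $d\to0$,}
\begin{equation}
2\sqrt d-O(d^{3/4})\le\sigma_Q(d)\le\sigma_E(d)\le2\sqrt d+O(d).
\end{equation}

The square root also makes these faces delicate to test numerically: a tolerance $d$ on the zeros admits a violation close to $2\sqrt d$.

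\emph{Garg-Mermin correlation} -- Alice now has binary observables $A_1,A_2,A_3$ and Bob has $B_1,B_2,B_3$. Their correlation $\mathcal{GM}(c)$ is shown in Table~\ref{tab}.

\begin{table}[t]
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $00$ & $01$ & $10$ & $11$\\ \hline
$A_1B_1$, $A_2B_2$ & $(1-c)/2$ & $0$ & $0$ & $(1+c)/2$\\ \hline
other pairs & $(1-3c)/6$ & $1/3$ & $1/3$ & $(1+3c)/6$\\ \hline
\end{tabular}
\caption{The correlation $\mathcal{GM}(c)$, $0<c\le1/3$.}\label{tab}
\end{table}

A standard Gram matrix argument \cite{NPA} shows that it is not quantum in any dimension. With $\pm1$-valued observables, the perfect correlations give $A_i\psi=B_i\psi$ for $i=1,2$. The unit vectors $A_1\psi$, $A_2\psi$, $A_3\psi$, $B_3\psi$ then have pairwise inner products $-1/3$, so their sum vanishes. But its overlap with $\psi$ has modulus $4c$. The question is whether exclusivity can replace the Hilbert space here.

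Ref.~\cite{AMB} adds a distribution for each pair of observables on the same side, and uses events with at most two observables. We call this the \emph{pair scenario}. The inequalities derived there force each added distribution to equal the second row of Table~\ref{tab}, so that each side admits a joint distribution of its three observables. This is then taken to imply locality. The inference fails, because a joint distribution on each side does not provide one for all six observables. Indeed, the Appendix proves the following.

(III) \emph{In the pair scenario, $\mathcal{GM}(c)$ with these added distributions lies in $\mathcal E^k$ whenever $(1+6c)^k\le3$. In particular it lies in $\mathcal E^1$ for all $c\le1/3$. It lies outside $\mathcal E^4$ for $c\ge0.313$.}

Pair events therefore cannot exclude the whole family with any fixed number of copies.

\emph{Unphysicality of GM correlation} -- Assume only that $A_1$ and $A_3$ are compatible. The contexts are then $A_1A_3B_j$ and $A_2B_j$, for $j=1,2,3$.

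In the context $A_1A_3B_1$ we have $A_1=B_1$, so the pair $A_1A_3$ follows the second row of Table~\ref{tab}. In the contexts $A_1A_3B_2$ and $A_1A_3B_3$, each of the three pairs then disagrees with probability $2/3$. Among three bits the number of disagreeing pairs is $0$ or $2$, and here its mean is $2$. So the three outcomes are never all equal. Together with the pair distributions, this fixes the box completely.

Let $u$ be the event that $A_1$ and $A_3$ are not both $1$, and let
\begin{align}
e_0&=(110|A_1A_3B_2), & f_0&=(11|A_2B_2),\nonumber\\
e_1&=(110|A_1A_3B_3), & f_1&=(01|A_2B_3).\label{gmpent}
\end{align}
These events satisfy (\ref{pent}), with
\begin{equation*}
p=1-q=\frac{1+3c}6,\qquad r=\frac{1+c}2+\frac13=q+c .
\end{equation*}
The left side of (\ref{ineqA}) equals $1+p^{k-1}(kc-p)$, which exceeds one for $k>p/c$. Table~\ref{tab} is invariant under exchanging the parties and under exchanging the indices $1$ and $2$ on both sides. This proves the first half of our main statement. The second half is proved in the Appendix.

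(IV) \emph{If any one of the pairs $A_1A_3$, $A_2A_3$, $B_1B_3$, $B_2B_3$ is compatible, then $k$ copies of $\mathcal{GM}(c)$ violate the E-principle whenever}
\begin{equation}\label{kbound}
k>\frac1{6c}+\frac12 .
\end{equation}
\emph{If that pair is the only compatible one, there is no violation when $(1+18c)^k\le3$.}

Thus two copies suffice for $c>1/9$, and the least number of copies is $\Theta(1/c)$ as $c\to0$.

The bound (\ref{kbound}) also applies when both $A_1A_2$ and $B_1B_2$ are compatible. Take $e_0=(011|A_3B_1B_2)$, $e_1=(110|A_1A_2B_3)$, $f_0=(1|A_3)$ and $f_1=(01|A_3B_3)$, and let $u$ be the event that neither $A_1A_2$ nor $B_1B_2$ gives $11$. The same reasoning yields the same $p$, $q$ and $r$. Hence every nonempty set of compatible pairs is covered, except $A_1A_2$ alone and $B_1B_2$ alone.

The conclusion survives noise. Let $A_1A_3$ be compatible, and let each entry of Table~\ref{tab} be changed by at most $\epsilon<c/8$. The outcomes of $A_1$ and $A_3$ then disagree with probability at least $2/3-4\epsilon$, and are both $1$ with probability at least $(1+3c)/6-2\epsilon$. The other pairs in $A_1A_3B_2$ and $A_1A_3B_3$ disagree with probability at least $2/3-2\epsilon$. So each of these triples is constant with probability at most $4\epsilon$. It follows that $p+q\ge1-4\epsilon$ and $p+r\ge1+c-8\epsilon$. By (\ref{ineqC}), the box is excluded if
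\begin{equation}
\ln(1+c-8\epsilon)>2\sqrt{-\ln(1-4\epsilon)},
\end{equation}
which allows $\epsilon$ up to $(1-o(1))\,c^2/16$ as $c\to0$.

One compatible pair leaves room for quantum nonlocality, even for the maximal CHSH violation, so (IV) does distinguish $\mathcal{GM}(c)$ from quantum correlations. Compatibility of all pairs is a much stronger assumption, and its consequence can be stated exactly (see the Appendix).

(V) \emph{Let Alice have three binary observables, and let Bob have finitely many observables with finitely many outcomes. Suppose that any two observables of the same party are compatible. A Bell correlation extends to a box in $\mathcal E^1$ if and only if it is local.}

\emph{Discussions} -- We have shown that the E-principle detects post-quantum boxes however weak their nonlocality, throughout the quantum voids of the simplest Bell scenario. Near the six-dimensional voids it also recovers the leading term of the quantum bound. The same inequalities make the GM correlation unphysical as soon as one suitable pair of observables is compatible, using events in which that pair is measured together with a distant observable.

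Several questions remain. We have not decided whether $\mathcal{GM}(c)$ lies in $\mathcal E^\infty$ when no pair, or only $A_1A_2$, is compatible, nor in the pair scenario for small $c$. Statement (II) is asymptotic, and does not settle whether the principle alone implies Tsirelson's bound \cite{Sainz}. The agreement of the leading constants suggests that exclusive sets built from codes are worth pursuing for that problem.

\appendix
\section{Appendix: Proofs of (III), (IV) and (V)}

\emph{Lower bounds on the number of copies} -- Read a string $v\in\{0,1\}^4$ as the assignment $A_1=B_1=v_1$, $A_2=B_2=v_2$, $A_3=v_3$, $B_3=v_4$. Events become sets of strings, and exclusive events become disjoint sets. Let $\mu$ be the uniform distribution on the set $O$ of six strings with two ones. The box in (III) is reproduced by the signed measure $\mu+c\nu$ with
\begin{equation}\label{nu1}
2\nu=\delta_{1111}-\delta_{0000}.
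\end{equation}
The box in (IV), with $A_1A_3$ compatible, is reproduced by $\mu+c\nu$ with
\begin{equation}\label{nu2}
2\nu=\delta_{1010}+\delta_{1101}+\delta_{0111}-\delta_{0101}-\delta_{0010}-\delta_{1000}.
\end{equation}
In both cases $\nu$ has total mass zero. Its $\ell_1$ norm $\|\nu\|$ is $1$ and $3$ respectively.

Call \emph{remainder} the indicator function of the set left uncovered by a family of pairwise exclusive product events. Fixing the strings on some of the copies turns a remainder into a remainder on the other copies. Indeed, two events that contain the fixed strings cannot be exclusive on the fixed copies. We prove below that, for $s\ge1$,

($*$) a remainder $g$ on $s$ copies that vanishes on $O^s$ has $\nu^{\otimes s}(g)=0$.

If $g$ does not vanish on $O^s$, then $\mu^{\otimes s}(g)\ge6^{-s}$. Also $|\nu^{\otimes s}(g)|\le\|\nu\|^s/2$, because $\nu^{\otimes s}$ has total mass zero. Given ($*$), every remainder therefore obeys
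\begin{equation*}
|\nu^{\otimes s}(g)|\le\tfrac12\,(6\|\nu\|)^s\,\mu^{\otimes s}(g).
\end{equation*}
Let $h$ be the remainder of an exclusive family on $k$ copies. One minus the total probability of the family is $(\mu+c\nu)^{\otimes k}(h)$. Expand the product, and in each term apply the last bound with the copies carrying $\mu$ held fixed. This gives
\begin{equation*}
(\mu+c\nu)^{\otimes k}(h)\ge\frac{3-(1+6c\|\nu\|)^k}{2}\;\mu^{\otimes k}(h),
\end{equation*}
which is nonnegative in the ranges stated in (III) and (IV).

To prove ($*$) for (\ref{nu1}), put $\kappa=6\mu+2\nu$. This measure gives an even integer to the whole cube and to every event with at most two observables. Hence $\kappa^{\otimes s}(g)$ is a multiple of $2^s$. Expand $\kappa^{\otimes s}(g)$. The term without $\nu$ vanishes by hypothesis, and the mixed terms vanish by induction on $s$. So $(2\nu)^{\otimes s}(g)$ is a multiple of $2^s$. Its modulus is at most $2^{s-1}$, so it is zero.

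To prove ($*$) for (\ref{nu2}), regard $A_1A_3$ as one four-outcome input. This is an ordinary bipartite scenario, in which every NS box lies in $\mathcal E^1$ \cite{Fritz}. Let $\Omega\supset O$ consist of the strings for which neither $(v_1,v_3,v_2)$ nor $(v_1,v_3,v_4)$ is constant. Every event containing a string $v\in\Omega$ has positive $\mu$-probability. So $(1+\delta)\mu-\delta\,\delta_v$ defines an NS box for a small number $\delta>0$. A one-copy remainder $g$ that vanishes on $O$ thus satisfies $-\delta\,g(v)\ge0$, and so vanishes on $\Omega$. Applying this to one copy after another shows that a remainder vanishing on $O^s$ vanishes on $\Omega^s$. Since $\nu$ is supported in $\Omega$, ($*$) follows.

\emph{Four copies in the pair scenario} -- Rename $A_2,A_3,B_3$ as $C_j$, with $j\in\mathbb Z_3$. Put $R_j=(10|C_jC_{j+1})$ and $F_j=(10|C_{j+1}A_1)$. Each has probability $1/3$, the $R_j$ are pairwise exclusive, and $R_j\perp F_j$. We use a three-color hat-guessing strategy on the four-cycle \cite{Szczechla}. On $\mathbb Z_3^2$ let $N(z_1,z_2)=(z_1+z_2,z_1-z_2)$, so that $N^2=-1$. For $x,y\in\mathbb Z_3^2$ take
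\begin{align*}
&R_{x_1}\otimes R_{x_2}\otimes F_{x'_1}\otimes F_{x'_2}, && x'=-Nx,\\
&F_{y'_1}\otimes F_{y'_2}\otimes R_{y_1}\otimes R_{y_2}, && y'=Ny .
\end{align*}
Events in the same line are exclusive. Events in different lines are exclusive if $z=y-x'$ or $Nz=y'-x$ has a zero entry. This always happens, since nonzero $z_1,z_2$ satisfy $z_1=\pm z_2$.

Now measure $A_1$ on all four copies, and add the event that outcome $1$ occurs both among the first two copies and among the last two. It is exclusive with all eighteen events above. The total probability is
\begin{equation*}
\frac29+\Big[1-\frac{(1-c)^2}4\Big]^2,
\end{equation*}
which exceeds one for $c\ge0.313$. This completes (III) and (IV).

\emph{All pairs compatible} -- A local model gives a joint distribution of all observables, and hence an extension in $\mathcal E^1$. For the converse, let a box on the contexts $A_iA_jB_kB_l$ lie in $\mathcal E^1$, and label Alice's outcomes by $a_i=\pm1$. For an outcome $F$ of one or two of Bob's observables and a real number $t$, define
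\begin{multline*}
8\,Q_F^t(a)=P(F)+\sum_ia_i\langle A_i\rangle_F\\
+\sum_{i<j}a_ia_j\langle A_iA_j\rangle_F+t\,a_1a_2a_3 ,
\end{multline*}
where $\langle Y\rangle_F$ is the mean of $Y$ times the indicator of $F$. For every $t$, the pair marginals of $Q_F^t$ are $P(a_i,a_j,F)$.

The set $I_F=\{t:Q_F^t\ge0\}$ is a closed bounded interval. It is nonempty if $Q_F^0(a)+Q_F^0(a')\ge0$ whenever $a$ and $a'$ differ in one or three places. In the first case this sum is a probability. In the second case it equals
\begin{multline*}
P(F)-P(a_1,-a_2,F)\\
-P(a_2,-a_3,F)-P(a_3,-a_1,F).
\end{multline*}
The three subtracted events and the other outcomes of Bob's measurement are pairwise exclusive, so this is nonnegative too. Hence no $I_F$ is empty.

Let $J_k$ be the Minkowski sum of the intervals $I_{(b|B_k)}$ over the outcomes $b$. For $k\ne l$ choose $t_{bb'}\in I_{(bb'|B_kB_l)}$. Since $Q_F^t$ is additive in the pair $(F,t)$, the number $\sum_{b,b'}t_{bb'}$ lies in $J_k\cap J_l$. Finitely many intervals that meet pairwise have a common point $t$. For each $k$ write $t=\sum_bt_{k,b}$ with $t_{k,b}\in I_{(b|B_k)}$. Then $Q^{t_{k,b}}_{(b|B_k)}(a)$ is a joint distribution of $A_1,A_2,A_3,B_k$ whose marginal on $a$ does not depend on $k$. Take $a$ as the hidden variable, and let Bob answer with the corresponding conditional distribution. This is a local model, which proves (V). The last step is the common-extension criterion of Refs.~\cite{Fine,Pironio}, which Ref.~\cite{Helly} combines with Helly's theorem in ordinary Bell scenarios.

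\begin{thebibliography}{99}
\bibitem{Specker} E. Specker, Dialectica \textbf{14}, 239 (1960).
\bibitem{Cabello} A. Cabello, Phys. Rev. Lett. \textbf{110}, 060402 (2013).
\bibitem{Fritz} T. Fritz, A. B. Sainz, R. Augusiak, J. B. Brask, R. Chaves, A. Leverrier, and A. Ac\'in, Nat. Commun. \textbf{4}, 2263 (2013).
\bibitem{Sainz} A. B. Sainz \emph{et al.}, \emph{Exploring the local orthogonality principle}, arXiv:1311.6699.
\bibitem{Acin} A. Ac\'in, T. Fritz, A. Leverrier, and A. B. Sainz, Commun. Math. Phys. \textbf{334}, 533 (2015).
\bibitem{Choudhary} R. Choudhary and R. S. Barbosa, \emph{Exclusivity principle, Ramsey theory, and $n$-cycle PR boxes}, arXiv:2411.09773.
\bibitem{Extremal} E. Zambrini Cruzeiro \emph{et al.}, \emph{Exploring Bell nonlocality with extremal non-signaling boxes}, arXiv:2601.08924.
\bibitem{Rai} A. Rai, C. Duarte, S. Brito, and R. Chaves, \emph{Geometry of the quantum set on no-signaling faces}, arXiv:1812.06057.
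\bibitem{Brito} S. G. A. Brito, M. G. M. Moreno, A. Rai, and R. Chaves, \emph{Nonlocality distillation and quantum voids}, arXiv:1903.09289.
\bibitem{Miklin} M. Gachechiladze and N. Miklin, arXiv:2609.10508.
\bibitem{GM} A. Garg and N. D. Mermin, Phys. Rev. Lett. \textbf{49}, 1220 (1982).
\bibitem{HH} R. Horodecki and P. Horodecki, Phys. Lett. A \textbf{210}, 227 (1996).
\bibitem{AMB} S. Aravinda, A. Mukherjee, and M. Banik, \emph{Exclusivity principle and unphysicality of Garg-Mermin correlation}, arXiv:1710.05825.
\bibitem{Temistocles} T. Temistocles, R. Rabelo, and M. Terra Cunha, \emph{Measurement compatibility in Bell nonlocality tests}, arXiv:1806.09232.
\bibitem{Butler} S. Butler, M. T. Hajiaghayi, R. D. Kleinberg, and T. Leighton, SIAM J. Discrete Math. \textbf{22}, 592 (2008).
\bibitem{OpenAI} OpenAI, superexponential lower bound for multicolor triangle Ramsey numbers, in \emph{Ten advances in mathematics and theoretical computer science} (2026).
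\bibitem{VT} R. R. Varshamov and G. M. Tenengolts, Avtomat. i Telemekh. \textbf{26}, 288 (1965).
\bibitem{BH} T. Bohman and R. Holzman, IEEE Trans. Inf. Theory \textbf{49}, 721 (2003).
\bibitem{CS} B. Csonka and G. Simonyi, \emph{Shannon capacity, Lov\'asz theta number and the Mycielski construction}, arXiv:2312.09224.
\bibitem{Fine} A. Fine, Phys. Rev. Lett. \textbf{48}, 291 (1982).
\bibitem{Chen} K.-S. Chen, G. N. M. Tabia, C. Jebarathinam, S. Mal, J.-Y. Wu, and Y.-C. Liang, \emph{Quantum correlations on the no-signaling boundary: self-testing and more}, arXiv:2207.13850.
\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{AQ} M. Navascu\'es, Y. Guryanova, M. J. Hoban, and A. Ac\'in, Nat. Commun. \textbf{6}, 6288 (2015).
\bibitem{NPA} M. Navascu\'es, S. Pironio, and A. Ac\'in, Phys. Rev. Lett. \textbf{98}, 010401 (2007).
\bibitem{Szczechla} W. Szczechla, Electron. J. Combin. \textbf{24}, P1.37 (2017).
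\bibitem{Pironio} S. Pironio, \emph{All CHSH polytopes}, arXiv:1402.6914.
\bibitem{Helly} E. Zambrini Cruzeiro and N. Gisin, \emph{How many settings can a tight Bell inequality require?}, arXiv:2611.37893.
\end{thebibliography}

\end{document}
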